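\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the lower bound for moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Milinovich and Ng that, on the Riemann
Hypothesis, the mean of $|\zeta'(\rho)|^{2k}$ over the zeros up to height $T$ is
$\gg_k(\log T)^{k(k+2)}$ for every positive integer $k$. We use the equation
$\zeta(\rho)=0$ to remove the oscillating factor from the approximate functional
equation. This makes stationary phase, Dirichlet characters and the large sieve
unnecessary. The proof also gives the bound in intervals of length
$T^{1/2+\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

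Assume the Riemann Hypothesis (RH). Let $\rho=\frac12+i\gamma$ run over the
non-trivial zeros of $\zeta(s)$, with multiplicity, and let
$N(T)\sim\frac{T}{2\pi}\log T$ count those with $0<\gamma\le T$. The main theorem
of Milinovich and Ng \cite{MN1} states that, for each $k\in\mathbb N$ and all
large $T$,
\begin{equation}\label{MN}
 \frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}\gg_k(\log T)^{k(k+2)}.
\end{equation}
This is the order of magnitude conjectured by Gonek and Hejhal. We prove the
following statement, which gives \eqref{MN} when applied to the interval
$(T/2,T]$.

\begin{theorem}
Assume RH, and let $k\in\mathbb N$ and $\varepsilon>0$. If $T$ is large in terms
of $k$ and $\varepsilon$, and $T^{1/2+\varepsilon}\le U\le T$, then
\[
 \sum_{T<\gamma\le T+U}|\zeta'(\rho)|^{2k}\gg_{k,\varepsilon}U(\log T)^{(k+1)^2}.
\]
\end{theorem}

\subsection*{Previous work}
The cases $k=1$ and $k=2$ of \eqref{MN} are due to Gonek \cite{G1} and Ng
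\cite{N1}. The proof for general $k$ in \cite{MN1} quotes Ng's asymptotic formula
\cite{N2} for
\begin{equation}\label{twist}
 \sum_{0<\gamma\le T}\zeta'(\rho)F(\rho)G(1-\rho),
\end{equation}
where $F$ and $G$ are Dirichlet polynomials. The published version \cite{MN2}
assumes the Generalized Riemann Hypothesis (GRH). Benli, Elma and Ng \cite{BEN}
corrected errors in \cite{N2} and proved \eqref{MN} on RH, together with its
analogue for higher derivatives. Gao \cite{Gao} extended \eqref{MN} to real
$k\ge0$ (see also the comment on his argument in \cite{BEN}). Kirila \cite{K}
proved the matching upper bound on RH.

All these proofs of the lower bound for general $k$ evaluate \eqref{twist}. The
obstacle is the factor $\chi(s)$ in the functional equation
$\zeta(s)=\chi(s)\zeta(1-s)$. Contour integration and stationary phase turn it
into additive characters, which are then expanded in Dirichlet characters. The
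principal characters require a residue calculation. The others require either GRH,
or a combinatorial decomposition and the large sieve.

\subsection*{What is new}
We remove this whole step. Let $D$ be the main sum in the approximate functional
equation $\zeta(s)\approx D(s)+\chi(s)D(1-s)$. At a zero we have
$\chi\overline D\approx-D$. So if we differentiate the equation and multiply by
$\overline{D(\rho)}$, the factor $\chi$ disappears (Lemma~\ref{point}). What
remains is a product of two Dirichlet polynomials of length about $\sqrt T$. Its
mean over the zeros can be read off from the explicit formula (Lemma~\ref{mean})
and bounded below using $\Lambda*1=\log$ (Lemma~\ref{pos}).

No discrete mean value theorem is quoted, and no estimate for primes is needed.
To my knowledge, both this argument and the short-interval statement are new. We
do not treat non-integer $k$ or recover the asymptotic formulas of \cite{BEN}.

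Several ideas are borrowed. The use of H\"older's inequality with powers of a
short partial sum of $\zeta$ is the method of Rudnick and Soundararajan \cite{RS},
as in \cite{MN1}. Lemma~\ref{mean} is a smoothed form of the Landau--Gonek formula
\cite{G2}, which we prove directly. Discarding its negative terms to get an upper
bound is taken from \cite{MN1}. Durkan, Hughes and Pearce-Crump \cite{DHP} also
combine the approximate functional equation with formulas of Landau's type, to
evaluate $\sum\zeta'(\rho)$. They keep the factor $\chi(\rho)$ and treat it by
stationary phase.

\section{Classical facts and notation}

Besides the order of $N(T)$, we use three textbook facts.

\smallskip\noindent
(a) \emph{The approximate functional equation} \cite[Theorem 4.13]{T}. Uniformly
for $s=\sigma+it$ with $\frac14\le\sigma\le\frac34$ and $t\ge10$,
\[
 \zeta(s)=\sum_{n\le\sqrt{t/2\pi}}n^{-s}+\chi(s)\sum_{n\le\sqrt{t/2\pi}}n^{s-1}
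 +O(t^{-\sigma/2}\log t).
\]
By Stirling's formula, $\chi(s)\ll t^{1/2-\sigma}$ and
$(\chi'/\chi)(s)=-\log(t/2\pi)+O(1/t)$ in this range.

\smallskip\noindent
(b) \emph{The Guinand--Weil explicit formula} (see \cite[Theorem 5.12]{IK} and
\cite[Lemma 1]{GG}). Let $h$ be entire, with $h(t)\ll(1+|t|)^{-2}$ for
$|\operatorname{Im}t|\le1$, and put
$\widehat h(u)=\frac1{2\pi}\int_{\mathbb R}h(t)e^{-iut}\,dt$. Then
\[
 \sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)
 +\frac1{2\pi}\int_{\mathbb R}h(t)\Omega(t)\,dt
 -\sum_{\ell\ge2}\frac{\Lambda(\ell)}{\sqrt\ell}
 \bigl(\widehat h(\log\ell)+\widehat h(-\log\ell)\bigr).
\]
Here $\Omega(t)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{it}2)-\log\pi$. By
Stirling's formula, $\Omega(t)=\log(2+|t|)+O(1)$ and
$\Omega^{(j)}(t)\ll_j(1+|t|)^{-j}$ for $j\ge1$.

\smallskip\noindent
(c) The $k$-fold divisor function satisfies
$\sum_{n\le z}d_k(n)^2/n\asymp_k(\log z)^{k^2}$ for $z\ge2$.

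\medskip
Fix $k$ and $\varepsilon$, and put $\delta=\min(\varepsilon/3,1/100)$. Let $T$ be
large and $\tau\in[T,2T]$. Implied constants may depend on $k$ and $\delta$, but
not on $T$ or $\tau$. Put
\[
 x=\sqrt{\tau/2\pi},\qquad \lambda=\log x,\qquad X=x^{1+\delta},\qquad
 H=T^{1/2+\delta},
\]
so that $H/X\ge T^{\delta/2}$. We weight the zeros by the Gaussian
\[
 w(t)=\frac{\sqrt\pi}{H}\exp\Bigl(-\frac{(t-\tau)^2}{4H^2}\Bigr),
 \qquad\text{for which}\qquad \widehat w(u)=e^{-i\tau u-H^2u^2}.
\]
Call a zero \emph{near} if $|\gamma-\tau|\le HT^{\delta}=T^{1/2+2\delta}$. Since
$N(t)\ll t\log t$, the other zeros have total weight $O(T^{-10})$. Finally, let
\[
 D(s)=\sum_{n\le x}\frac1{n^s},\qquad
 E(s)=\lambda D(s)+D'(s)=\sum_{n\le x}\frac{\log(x/n)}{n^s}.
\]

\section{Removing the factor $\chi$}

\begin{lemma}\label{point}
At every near zero,
\[
 \zeta'(\rho)\overline{D(\rho)}=2\Re\bigl(E(\rho)\overline{D(\rho)}\bigr)
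 +O\bigl(T^{-1/5}(|D(\rho)|+|E(\rho)|)\bigr).
\]
\end{lemma}

\begin{proof}
On the disc $|s-\rho|\le1/\log T$ we have $\chi(s)\ll1$ and
$\sqrt{t/2\pi}=x+O(T^{2\delta})$. Moving the cutoffs in (a) to $x$ therefore
changes $O(T^{2\delta})$ terms, each of size $O(T^{-1/4})$. So the holomorphic
function
\[
 R(s)=\zeta(s)-D(s)-\chi(s)D(1-s)
\]
is $O(T^{-1/4+2\delta})$ on the disc. By this and Cauchy's estimate,
$\lambda R(\rho)$ and $R'(\rho)$ are $O(T^{-1/5})$. Also
$\chi'(\rho)=-2\lambda\chi(\rho)+O(T^{-1/2+2\delta})$, and trivially
$D(\rho)\ll T^{1/4}$. Since $1-\rho=\overline\rho$, we obtain at $s=\rho$
\[
 0=\zeta=D+\chi\overline D+O(T^{-1/5}),\qquad
 \zeta'=\zeta'+\lambda\zeta=E-\chi\overline E+O(T^{-1/5}).
\]
Multiply the second equation by $\overline D$, and use the first to replace
$-\chi\overline D$ by $D$.
\end{proof}

\section{Dirichlet polynomials at the zeros}

We write $*$ for Dirichlet convolution.

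\begin{lemma}\label{mean}
Let $F(s)=\sum f(n)n^{-s}$ and $G(s)=\sum g(n)n^{-s}$, where $f$ and $g$ are
supported on $n\le X$ and take values in $[0,T]$. Then
\[
 \sum_\gamma w(\gamma)F(\rho)\overline{G(\rho)}
 =\sum_{n\le X}\frac{Lf(n)g(n)-(\Lambda*f)(n)g(n)-f(n)(\Lambda*g)(n)}{n}+O(1),
\]
where $L=\frac1{2\pi}\int_{\mathbb R}w\Omega=2\lambda+O(1)$.
\end{lemma}

\begin{proof}
For $m,n\le X$, apply (b) to $h(t)=w(t)(n/m)^{it}$. Call a quantity negligible if
it is $O(T^{-10})$. The terms $h(\pm i/2)\ll\sqrt X\exp(-\tau^2/4H^2)$ are
negligible. For the other terms, note that $|\log(a/a')|\ge1/(2X)$ if $a$ and $a'$
are distinct positive integers and one of them is at most $X$.

The sum over $\ell$ involves $\widehat w(\log\frac{\ell m}{n})$ and
$\widehat w(\log\frac{m}{\ell n})$. These equal $1$ when $n=\ell m$ and
$m=\ell n$, respectively. Otherwise their modulus is at most $\exp(-T^\delta/4)$,
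and for $\ell>X^2$ it is at most $\exp(-H^2(\log\ell)^2/4)$. So the remaining
terms have a negligible sum.

If $m=n$, the integral term is $L$. Outside $[T/2,3T]$, the Gaussian and its
derivatives are exponentially small. Hence $L=\log T+O(1)=2\lambda+O(1)$, and
Leibniz's rule gives $\int|(w\Omega)^{(j)}|\ll_jH^{-j}\log T$. If $m\ne n$, then
$j$ integrations by parts bound the integral by $O_j((X/H)^j\log T)$. This is
negligible for a fixed $j>20/\delta$.

With $\Lambda$ taken to vanish off the integers, we have shown that
\[
 \sum_\gamma w(\gamma)(n/m)^{i\gamma}
 =L\,\mathbf 1_{m=n}-\frac{\Lambda(n/m)}{\sqrt{n/m}}
 -\frac{\Lambda(m/n)}{\sqrt{m/n}}+O(T^{-10}).
\]
Multiply by $f(m)g(n)/\sqrt{mn}$ and sum over $m$ and $n$.
\end{proof}

Taking $G=F$, dropping the negative terms and using (c), we get
\begin{equation}\label{upper}
 \sum_\gamma w(\gamma)\Bigl|\sum_{n\le X}\frac{f(n)}{n^\rho}\Bigr|^2
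 \ll\lambda^{k^2+1}\qquad\text{whenever } 0\le f\le d_k.
\end{equation}
Now put
\[
 A(s)=\sum_{n\le x^{\delta/k}}\frac1{n^s},\qquad
 B(s)=A(s)^{k-1}=\sum_{a\le x^\delta}\frac{b(a)}{a^s}.
\]
The polynomials $A^k$, $B$, $DB$ and $EB/\lambda$ have length at most $X$ and
coefficients between $0$ and $d_k$. So \eqref{upper} applies to each of them.

\begin{lemma}\label{pos}
We have
$\displaystyle\sum_\gamma w(\gamma)\Re\bigl(E(\rho)\overline{D(\rho)}\bigr)
|B(\rho)|^2\gg\lambda^{k^2+2}$.
\end{lemma}

\begin{proof}
Let $c=1*b$. Then $c(n)\le d_k(n)$, with equality for $n\le x^{\delta/k}$. The
coefficients of $EB$ and $DB$ are
\[
 f(n)=\sum_{a\mid n,\ n/a\le x}b(a)\log\frac{xa}{n},\qquad
 g(n)=\sum_{a\mid n,\ n/a\le x}b(a),
\]
so $0\le f\le\lambda c$ and $0\le g\le c$. By Lemma~\ref{mean} and (c), the sum we
want equals
\begin{equation}\label{Q}
 \sum_{n\le X}\frac{Q(n)}n+O(\lambda^{k^2}),\qquad\text{where}\quad
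 Q=f\cdot(2\lambda g-\Lambda*g)-g\cdot(\Lambda*f).
\end{equation}

We first bound $Q$ pointwise. Write $n=x^v$. Since $\Lambda*1=\log$, we have
$(\Lambda*c)(n)=\sum_{a\mid n}b(a)\log(n/a)\le c(n)\log n$. Therefore
\[
 (\Lambda*g)(n)\le\lambda v\,c(n),\qquad (\Lambda*f)(n)\le\lambda^2v\,c(n).
\]
For $n\le x$ we also have $g(n)=c(n)$ and $f(n)\ge\lambda(1-v)c(n)$. Hence
\begin{equation}\label{Qlow}
 Q(n)\ge\lambda^2c(n)^2\cdot
 \begin{cases}(1-v)(2-v)-v,&0\le v\le1,\\ -3,&1<v\le1+\delta.\end{cases}
\end{equation}

Next we show that the mass $c(n)^2/n$ is almost uniformly distributed in $v$. With
$[a,a']$ denoting the least common multiple, put
\[
 S(v)=\sum_{n\le x^v}\frac{c(n)^2}{n}
 =\sum_{a,a'}\frac{b(a)b(a')}{[a,a']}\sum_{r\le x^v/[a,a']}\frac1r,
 \qquad K=\lambda\sum_{a,a'}\frac{b(a)b(a')}{[a,a']}.
\]
Since $[a,a']\le x^{2\delta}$, the sum over $r$ lies between $\lambda(v-2\delta)$
and $\lambda v+1$, even when it is empty. Thus $|S(v)-Kv|\le2\delta K$ for all
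$v\ge0$. In particular $K\gg S(1)\ge S(\delta/k)\gg\lambda^{k^2}$, by (c).

The polynomial in \eqref{Qlow} equals $-1+\int_v^1(4-2u)\,du$. Summing
\eqref{Qlow} over $n$ now gives
\begin{align*}
 \frac1{\lambda^2}\sum_{n\le X}\frac{Q(n)}n
 &\ge\int_0^1(4-2u)S(u)\,du+2S(1)-3S(1+\delta)\\
 &\ge K\bigl((\tfrac43-6\delta)+(2-4\delta)-(3+9\delta)\bigr)
 =K(\tfrac13-19\delta)\ge\frac K{10}.
\end{align*}
Together with \eqref{Q}, this proves the lemma.
\end{proof}

\section{Proof of the theorem}

The zeros that are not near contribute $O(1)$ to the sum in Lemma~\ref{pos},
because trivially $|DB|,|EB|\le T^2$ on the critical line. At the near zeros we
apply Lemma~\ref{point}. By the Cauchy--Schwarz inequality and \eqref{upper}, its
error term contributes $O(T^{-1/5}\lambda^{k^2+2})$. Hence
\[
 \lambda^{k^2+2}\ll\sum_{\rho\text{ near}}w(\gamma)\,
 |\zeta'(\rho)|\cdot|D(\rho)B(\rho)|\cdot|A(\rho)|^{k-1}.
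\]
Apply H\"older's inequality with exponents $2k$, $2$ and $2k/(k-1)$, omitting the
last factor if $k=1$. By \eqref{upper} for $DB$ and $A^k$,
\[
 \lambda^{k^2+2}\ll
 \Bigl(\sum_{\rho\text{ near}}w(\gamma)|\zeta'(\rho)|^{2k}\Bigr)^{\frac1{2k}}
 \bigl(\lambda^{k^2+1}\bigr)^{1-\frac1{2k}}.
\]
Since $2k(k^2+2)-(2k-1)(k^2+1)=(k+1)^2$, we conclude that
\begin{equation}\label{local}
 \sum_{\rho\text{ near}}w(\gamma)|\zeta'(\rho)|^{2k}\gg(\log T)^{(k+1)^2},
\end{equation}
uniformly for $\tau\in[T,2T]$.

Finally, integrate \eqref{local} over $\tau\in[T+U/3,\,T+2U/3]$. For these $\tau$,
every near zero has $T<\gamma\le T+U$, because $T^{1/2+2\delta}<U/3$. For each
$\gamma$ we have $\int_{\mathbb R}w(\gamma)\,d\tau=2\pi$. Therefore
\[
 \sum_{T<\gamma\le T+U}|\zeta'(\rho)|^{2k}\gg U(\log T)^{(k+1)^2},
\]
as claimed. \qed

\end{document}
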